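\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[When the trace space determines the norm]{\bf Anisotropic least gradient functions: when the trace space determines the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the sets of traces of least gradient functions for two non-proportional norms. We prove that neither set contains the other, for arbitrary norms and in every dimension, whenever the domain is strictly convex or of class $C^{1,1}$, or the two problems are solvable for all continuous data. This was known on the disk for strictly convex norms of class $C^2$. The statement is false on a square, and we characterise the planar convex domains on which it holds. Nevertheless, on every planar convex domain the trace space determines the norm up to a factor.
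\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain and let $\phi$ be a norm on $\R^N$. Given $f\in L^1(\dO)$, the anisotropic least gradient problem reads
\begin{equation}\label{eq:problem}\tag{aLGP}
\min\bigg\{\int_\Omega|Du|_\phi:\ u\in BV(\Omega),\ Tu=f\bigg\},
\end{equation}
where $T$ is the trace operator. We denote by $\cT_\phi$ the \emph{trace space}, i.e.\ the set of those $f$ for which the minimum is attained. It does not change when $\phi$ is multiplied by a constant. A general reference for the problem is the monograph \cite{GM}.

For the Euclidean norm, Sternberg, Williams and Ziemer \cite{SWZ} proved that $\cT_\phi$ contains all continuous functions under a curvature condition on $\dO$. Jerrard, Moradifam and Nachman \cite{JMN} did the same in the anisotropic case under the so-called barrier condition. See \cite{Gor20} for planar results with norms that are not strictly convex, \cite{Gor21,Kli} for data continuous almost everywhere, and \cite{RS} for polygons. In the opposite direction, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not in the Euclidean trace space. Dos Santos \cite{DosS} extended this to planar $C^2$ domains, and Kline \cite{Kli} showed that the trace space is not linear.

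The dependence of $\cT_\phi$ on $\phi$ was discovered by G\'orny \cite{Gor22}. He proved that if $\Omega$ is the unit disk and $\phi_1,\phi_2$ are non-proportional strictly convex norms of class $C^2$, then $\cT_{\phi_1}\not\subset\cT_{\phi_2}$. For a nonsmooth strictly convex $\phi_1$ he obtained the same conclusion for certain specially chosen $\phi_2$. To our knowledge, these are the strongest results available. Their proofs rest on the description of planar minimisers by chords, and the first also on a second-order expansion of the norms.

We remove all assumptions on the norms and on the dimension, and replace the disk by a large class of domains. A point $x\in\dO$ is \emph{locally exposed} if for some $n\in\R^N$ and $r>0$ we have $(y-x)\cdot n<0$ for all $y\in\overline\Omega\cap B(x,r)$ with $y\ne x$. A norm is \emph{elliptic} if it is $C^2$ away from the origin and its Hessian has rank $N-1$ there.

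\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and let $\phi_1,\phi_2$ be non-proportional norms. Assume one of the following:
\begin{enumerate}
\item[(a)] some Borel set of positive $\cH^{N-1}$-measure consists of locally exposed points; this holds if $\Omega$ is strictly convex, and also if $\Omega$ is of class $C^{1,1}$;
\item[(b)] $C(\dO)\subset\cT_{\phi_1}$;
\item[(c)] $N\ge3$, $\Omega$ is convex and $\phi_1$ is elliptic.
\end{enumerate}
Then there is a Borel set $F\subset\dO$ such that problem \eqref{eq:problem} with $f=\chi_F$ has a solution for $\phi_1$ and has no solution for $\phi_2$.
\end{theorem}

It is natural to expect that no hypothesis on $\Omega$ is needed at all. This is false. Our second result shows that for planar convex domains condition (a) is exactly the right one, and describes what remains true without it.

\begin{theorem}\label{thm:plane}
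Let $\Omega\subset\R^2$ be a bounded convex domain and let $X$ be the set of extreme points of $\overline\Omega$.
\begin{enumerate}
\item[(i)] For arbitrary norms, $\cT_{\phi_1}=\cT_{\phi_2}$ if and only if $\phi_1$ and $\phi_2$ are proportional.
\item[(ii)] If $\phi_2$ is strictly convex, then $\cT_{\phi_1}\subset\cT_{\phi_2}$ if and only if $\phi_1$ and $\phi_2$ are proportional.
\item[(iii)] Non-proportional norms with $\cT_{\phi_1}\subset\cT_{\phi_2}$ exist if and only if $\cH^1(X)=0$. In that case one may take $\phi_1=l_2$ and for $\phi_2$ a rotation of $l_\infty$.
\end{enumerate}
\end{theorem}

For instance, $\cT_{l_2}\subsetneq\cT_{l_\infty}$ on the unit square, so (c) cannot include $N=2$. Also, $C^{1,1}$ in (a) cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$ (Remark \ref{rem:holder}). One question is left open: we do not know whether the \emph{equality} $\cT_{\phi_1}=\cT_{\phi_2}$ forces proportionality on every Lipschitz domain.

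The proof of Theorem \ref{thm:main} requires no description of the solutions. A finely mixed set on the boundary acts like a wetting coefficient in a capillarity problem. We first find a coefficient for which the two norms wet different parts of $\dO$, and then turn it into a set. The averaging of wetting coefficients and the anisotropic Young's law are familiar in capillarity theory, see \cite{CM,DM}; we prove the versions that we need. The comparison of minimisers through unions and intersections is used as in \cite{Gor22,LMSS}, and the removal of ever smaller portions of the boundary goes back to \cite{ST}.

The paper is organised as follows. Section \ref{sec:prelim} collects facts on $BV$ functions. In Section \ref{sec:idea} we reduce the problem to sets and give a model example. Section \ref{sec:notation} introduces the notation and the basic properties of minimisers. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:plane} in Section \ref{sec:plane}.

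\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega$ is bounded, connected and open, with Lipschitz boundary. We write $\sigma$ for the restriction of $\cH^{N-1}$ to $\dO$ and $\nu$ for the outer unit normal. The Wulff shape of $\phi$ is
\[
W_\phi=\{z\in\R^N:\ z\cdot\xi\le\phi(\xi)\text{ for all }\xi\}.
\]
We have $\phi(\xi)=\max_{z\in W_\phi}z\cdot\xi$, and at points of differentiability the maximum is attained at $\nabla\phi(\xi)$. For $u\in BV(\Omega)$ we set $|Du|_\phi=\phi(Du/|Du|)\,|Du|$.

Subsets of $\Omega$ considered below have finite perimeter, and $P_\phi(E)=\int_\Omega|D\chi_E|_\phi$. The trace of $\chi_E$ is the characteristic function of a set, which we call $TE$. Inclusions between such sets, and between subsets of $\dO$, are understood up to null sets. We use the following standard facts, see \cite{AB,AFP,Giu}.

\begin{enumerate}
\item[(P1)] Every $g\in L^1(\dO)$ is the trace of some $v$ with $\|v\|_{BV}\le C\|g\|_{L^1}$. For $\sigma$-a.e.\ $x$ we have $|E\cap B(x,r)|/|\Omega\cap B(x,r)|\to\chi_{TE}(x)$ as $r\to0$. The map $E\mapsto TE$ preserves finite unions and intersections, and $T\{u>t\}=\{Tu>t\}$ for a.e.\ $t$.
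\item[(P2)] For $z\in C^1(\R^N;\R^N)$ we have $\int_\Omega z\cdot D\chi_E=\int_{TE}z\cdot\nu\,d\sigma-\int_E\Div z\,dx$.
\item[(P3)] $P_\phi$ is lower semicontinuous in $L^1$, the coarea formula $\int_\Omega|Du|_\phi=\int_\R P_\phi(\{u>t\})\,dt$ holds, and
\[
P_\phi(E\cup E')+P_\phi(E\cap E')\le P_\phi(E)+P_\phi(E').
\]
\item[(P4)] $|E|\le C(P_\phi(E)+\sigma(TE))$ and $\min\{\sigma(TE),\sigma(\dO\setminus TE)\}\le CP_\phi(E)$.
\end{enumerate}

Let $I_\phi(f)$ be the infimum in \eqref{eq:problem}. By (P1), it is a continuous seminorm on $L^1(\dO)$, and it vanishes on constants. The next estimate is known (see \cite{Maz,Mol}); we include the short proof.

\begin{lemma}\label{lem:extension}
For $g\in L^1(\dO)$ we have $I_\phi(g)\le\int_{\dO}|g|\,\phi(\nu)\,d\sigma$.
\end{lemma}

\begin{proof}
By density and a nonnegative partition of unity, we may assume that $g$ is Lipschitz and supported in a chart in which $\Omega=\{(p,s):s<\gamma(p)\}$. The function $v_t(p,s)=g(p,\gamma(p))\,(1-(\gamma(p)-s)/t)_+$ has trace $g$. Its gradient equals $t^{-1}g\,(-\nabla\gamma,1)+O(1)$ in a layer of thickness $t$ and vanishes elsewhere. Hence $\int_\Omega\phi(\nabla v_t)\to\int_{\dO}|g|\phi(\nu)\,d\sigma$ as $t\to0$.
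\end{proof}

\section{Construction}

When two norms $\phi_1,\phi_2$ are present, we write $\cT_i$, $P_i$, $I_i$ and so on for the objects associated with $\phi_i$.

\subsection{Basic idea}\label{sec:idea}

We begin by checking that the trace space is determined by the characteristic functions it contains. This is a variant of the classical principle of \cite{BGG}.

\begin{lemma}\label{lem:levels}
A function $f\in L^1(\dO)$ belongs to $\cT_\phi$ if and only if $\chi_{\{f>t\}}\in\cT_\phi$ for a.e.\ $t$. If $\chi_F\in\cT_\phi$, then some solution is a characteristic function.
\end{lemma}

\begin{proof}
Let $F_t=\{f>t\}$. We have $f=\int_\R(\chi_{F_t}-\chi_{(-\infty,0)}(t))\,dt$ in $L^1(\dO)$, so $I_\phi(f)\le\int I_\phi(\chi_{F_t})\,dt$. If $Tu=f$, then
\[
\int_\Omega|Du|_\phi=\int_\R P_\phi(\{u>t\})\,dt\ge\int_\R I_\phi(\chi_{F_t})\,dt .
\]
Thus $I_\phi(f)=\int I_\phi(\chi_{F_t})\,dt$, and almost every superlevel set of a solution is a solution for the corresponding $F_t$. This gives the `only if' part and the last claim.

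Conversely, take a countable dense set $Q$ of levels $t$ with solutions $\chi_{E_t}$ for $\chi_{F_t}$. For $s<t$, (P3) shows that $E_s\cup E_t$ and $E_s\cap E_t$ are solutions for $F_s$ and $F_t$ respectively. Enumerate $Q$ and successively replace $E_t$ by $(E_t\cup E_{t''})\cap E_{t'}$, where $t'<t<t''$ are the nearest levels already treated (a missing term is omitted). This makes the family decreasing.

Put $u(x)=\sup\{t\in Q:x\in E_t\}$, so that $\{u>t\}=\bigcup_{s>t}E_s$. Lower semicontinuity and the continuity of $I_\phi$ give $P_\phi(\{u>t\})\le I_\phi(\chi_{F_t})$. The trace of $\{u>t\}$ lies between $F_t$ and $\{f\ge t\}$, so it equals $F_t$ for a.e.\ $t$. Applying (P4) to $\{u>t\}$ for $t>0$ and to its complement for $t<0$, we get $u\in L^1(\Omega)$. Hence $u\in BV(\Omega)$, $Tu=f$ and $\int_\Omega|Du|_\phi\le I_\phi(f)$.
\end{proof}

Let $\Lambda=L^\infty(\dO;[0,1])$. For $\lambda\in\Lambda$ define
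\[
J^\lambda_\phi(E)=P_\phi(E)+\int_{TE}(1-2\lambda)\,\phi(\nu)\,d\sigma .
\]
For $\lambda=\chi_F$ this differs by a constant from $P_\phi(E)+\int_{TE\triangle F}\phi(\nu)\,d\sigma$, the usual relaxation of the Dirichlet problem \cite{Maz,MRS}. A general $\lambda$ represents a finely mixed set of local density $\lambda$.

\begin{lemma}\label{lem:relax}
If $E$ minimises $J_\phi^\lambda$ for some $\lambda\in\Lambda$, then $\chi_{TE}\in\cT_\phi$. If $\chi_F\in\cT_\phi$, then $J_\phi^{\chi_F}$ has a minimiser with trace $F$.
\end{lemma}

\begin{proof}
A minimiser has least perimeter among sets with the same trace, so the first claim follows from the coarea formula. For the second, let $\chi_E$ be a solution. For any set $A$, Lemma \ref{lem:extension} gives
\[
P_\phi(E)=I_\phi(\chi_F)\le I_\phi(\chi_{TA})+I_\phi(\chi_F-\chi_{TA})\le P_\phi(A)+\int_{TA\triangle F}\phi(\nu)\,d\sigma .
\]
This means that $J_\phi^{\chi_F}(E)\le J_\phi^{\chi_F}(A)$.
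\end{proof}

Telling two norms apart is much easier with densities than with sets.

\begin{example}\label{ex:global}
Suppose that $\phi_1(\nu)/\phi_2(\nu)$ is not $\sigma$-a.e.\ constant. On a ball, this just says that the norms are not proportional. By linear independence, there is $g$ with $|g|\le1$ and
\[
\int_{\dO}g\,\phi_1(\nu)\,d\sigma>0>\int_{\dO}g\,\phi_2(\nu)\,d\sigma .
\]
Let $\lambda=(1-sg)/2$ with $s>0$. The boundary term of $J_i^\lambda(E)$ differs from $J_i^\lambda(\emptyset)$ by at most $Cs\,\sigma(TE)$, and from $J_i^\lambda(\Omega)$ by at most $Cs\,\sigma(\dO\setminus TE)$. By (P4), for small $s$,
\[
J_i^\lambda(E)\ge\min\{J_i^\lambda(\emptyset),J_i^\lambda(\Omega)\}+\tfrac12P_i(E).
\]
Therefore $\emptyset$ is the only minimiser of $J_1^\lambda$, while $\Omega$ is the only minimiser of $J_2^\lambda$.
\end{example}

Our plan is to replace such a density by a set, keeping the discrepancy between the minimisers. The datum $F$ will be the trace of the resulting $\phi_1$-minimiser, so that it belongs to $\cT_1$ automatically.

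\subsection{Notation}\label{sec:notation}

We equip $\Lambda$ with the weak* topology, which is compact and metrisable. Since $\sigma$ has no atoms, characteristic functions are dense in $\Lambda$. In this subsection the norm is fixed and we write $J^\lambda=J^\lambda_\phi$. The following lemma refines the usual lower semicontinuity of contact energies (compare \cite{Mod}) by a statement about traces.

\begin{lemma}\label{lem:stability}
Let $\lambda_k\to\lambda$ in $\Lambda$ and let $J^{\lambda_k}(E_k)\le\inf J^{\lambda_k}+o(1)$. Then, along a subsequence, $E_k$ converges in $L^1$ to a minimiser $E$ of $J^\lambda$, and
\begin{equation}\label{eq:traces}
\int_{TE\setminus TE_k}\lambda_k\,d\sigma+\int_{TE_k\setminus TE}(1-\lambda_k)\,d\sigma\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $\emptyset$ bounds the perimeters, so we may assume that $E_k\to E$ in $L^1$. We claim that
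\[
D_k:=P_\phi(E_k)-P_\phi(E)-\int_{TE_k\triangle TE}\phi(\nu)\,d\sigma
\]
satisfies $\liminf D_k\ge0$. Choose a Borel field $z^*:\overline\Omega\to W_\phi$ with $z^*\cdot D\chi_E=|D\chi_E|_\phi$ in $\Omega$ and $z^*\cdot\nu=(1-2\chi_{TE})\phi(\nu)$ on $\dO$. Given $\varepsilon>0$, take $z\in C^1(\R^N;W_\phi)$ within $\varepsilon$ of $z^*$ in $L^1(|D\chi_E|+\sigma)$. By (P2),
\begin{align*}
P_\phi(E_k)\ge\int_\Omega z\cdot D\chi_{E_k}&=\int_\Omega z\cdot D\chi_E+\int_{\dO}(\chi_{TE_k}-\chi_{TE})\,z\cdot\nu\,d\sigma+o(1)\\
&\ge P_\phi(E)+\int_{TE_k\triangle TE}\phi(\nu)\,d\sigma-\varepsilon+o(1),
\end{align*}
which proves the claim.

Let $R_k\ge0$ be the expression in \eqref{eq:traces} with $d\sigma$ replaced by $\phi(\nu)\,d\sigma$. Then $J^{\lambda_k}(E_k)=J^{\lambda_k}(E)+D_k+2R_k$. For each fixed set $A$ we have $J^{\lambda_k}(A)\to J^\lambda(A)$, and therefore
\[
J^\lambda(E)+2\limsup R_k\le J^\lambda(A).
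\]
So $E$ is a minimiser, and the choice $A=E$ gives $R_k\to0$.
\end{proof}

In particular, minimisers exist and form a closed set in $L^1$.

\begin{lemma}\label{lem:comparison}
Let $\lambda\le\lambda'$ and let $E,E'$ minimise $J^\lambda,J^{\lambda'}$ respectively. Then $E\cap E'$ minimises $J^\lambda$ and $E\cup E'$ minimises $J^{\lambda'}$. Consequently, $J^\lambda$ has a smallest minimiser $E^-_\phi(\lambda)$ and a largest minimiser $E^+_\phi(\lambda)$, and both are nondecreasing in $\lambda$.
\end{lemma}

\begin{proof}
By (P1) and (P3),
\[
J^\lambda(E\cap E')+J^{\lambda'}(E\cup E')\le J^\lambda(E)+J^{\lambda'}(E')-2\int_{TE\setminus TE'}(\lambda'-\lambda)\phi(\nu)\,d\sigma ,
\]
which gives the first claim. The sets $E^\mp_\phi(\lambda)$ are the minimisers of least and greatest volume.
\end{proof}

For a constant vector $z\in W_\phi$, set $\exc_z(E)=\int_\Omega(|D\chi_E|_\phi-z\cdot D\chi_E)\ge0$. By (P2),
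\begin{equation}\label{eq:calibration}
J^\lambda(E)=\exc_z(E)+\int_{TE}\big(z\cdot\nu+(1-2\lambda)\phi(\nu)\big)\,d\sigma .
\end{equation}
We call a set $C$ \emph{calibrated} if $\exc_z(C)=0$ for some $z\in W_\phi$. For $\lambda=\chi_{TC}$ the integrand in \eqref{eq:calibration} is nonpositive on $TC$ and nonnegative elsewhere. Hence a calibrated set $C$ minimises $J^{\chi_{TC}}$. Its complement is calibrated as well, by $-z$.

\begin{definition}
A \emph{$\phi$-cap at $x\in\dO$} is a calibrated set containing $\Omega\cap B(x,r)$ for some $r>0$. We call $x$ a \emph{$\phi$-cap point} if every neighbourhood of $x$ contains a $\phi$-cap at $x$.

A Borel set $\Sigma\subset\dO$ is \emph{$\phi$-accessible} if for every Borel set $G\subset\Sigma$ and every $\eta>0$ there is a Borel set $G'\supset G$ with $\sigma(G'\setminus G)<\eta$ and $G\subset TE^+_\phi(\chi_{G'})$.
\end{definition}

\begin{lemma}\label{lem:caps}
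A locally exposed point is a $\phi$-cap point for every $\phi$. A point $x$ at which $\dO$ is differentiable is a $\phi$-cap point if $\phi$ is linear near $\nu(x)$.
\end{lemma}

\begin{proof}
In the first case take $\{y\in\Omega\cap B(x,r/2):(y-x)\cdot n>-t\}$. By compactness these sets shrink to $x$ as $t\to0$. For small $t$ their boundary in $\Omega$ lies in a hyperplane, so they are calibrated.

In the second case let $y'$ be the projection of $y-x$ onto $\nu(x)^\perp$. Fix a small $\varepsilon>0$, and then $r$ such that $(y-x)\cdot\nu(x)\le\varepsilon|y'|/2$ on $\overline\Omega\cap B(x,r)$. The sets $\{y\in\Omega\cap B(x,r):(y-x)\cdot\nu(x)>\varepsilon|y'|-t\}$ shrink to $x$ as $t\to0$. Their inner normals have directions $\nu(x)-\varepsilon y'/|y'|$, so they are calibrated by $\nabla\phi(\nu(x))$.
\end{proof}

\subsection{Main results}\label{sec:main}

Each hypothesis of Theorem \ref{thm:main} provides an accessible set.

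\begin{proposition}\label{prop:accessible}
The set $\Sigma$ is $\phi$-accessible in each of the following cases:
\begin{enumerate}
\item[(a)] $\Sigma$ is a Borel set of $\phi$-cap points;
\item[(b)] $\Sigma=\dO$ and $C(\dO)\subset\cT_\phi$;
\item[(c)] $\Sigma=\dO$, $N\ge3$, $\Omega$ is convex and $\phi$ is elliptic.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $G$ and $\eta$, choose a relatively open set $O\supset G$ with $\sigma(O\setminus G)<\eta$. Let $E=E^+_\phi(\chi_O)$. It suffices to show that $O\cap\Sigma\subset TE$.

(a) By Lemma \ref{lem:comparison}, $E$ contains every cap whose trace lies in $O$. So $TE$ contains a neighbourhood of each point of $O\cap\Sigma$, and countably many of these cover $O\cap\Sigma$.

(b) Take a continuous $f\ge0$ with $\{f>0\}=O$. By Lemmas \ref{lem:levels}, \ref{lem:relax} and \ref{lem:comparison}, we have $\{f>t\}\subset TE$ for a.e.\ $t>0$.

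(c) We may choose $O$ connected and containing an exposed point. Indeed, $\dO$ is bi-Lipschitz equivalent to a sphere of dimension at least two, so countably many open sets can be joined by open tubes of arbitrarily small total measure. Let $V$ be the set of $x\in O$ such that $\Omega\cap B(x,r)\subset E$ for some $r>0$. It is open, and it is nonempty by Lemma \ref{lem:caps} and the proof of (a). We show that $V=O$ using Hopf's barrier.

Suppose that $V\neq O$. Then $V$ has a boundary point in $O$. Work in a chart around it in which $\Omega=\{(p,s):s<\gamma(p)\}$ with $\gamma$ concave. We may assume that the graph of $\gamma$ lies in $O$, and we identify its points with $p\in\R^{N-1}$. There is a ball $B(y,R)\subset V$, with $B(y,2R)$ in the chart, whose closure meets the complement of $V$ at a single point $p_0$. Let $\ell\ge\gamma$ be affine with $\ell(p_0)=\gamma(p_0)$, and put
\begin{gather*}
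D=B(p_0,R/2),\qquad v(p)=e^{-k|p-y|^2}-e^{-kR^2}+\varepsilon,\\
C=\{(p,s):p\in D,\ \ell(p)-tv(p)<s<\gamma(p)\},\\
z(p,s)=\nabla\phi(-\nabla\ell+t\nabla v(p),1).
\end{gather*}

By ellipticity, the matrix $a=(\partial_{ij}\phi(-\nabla\ell,1))_{i,j<N}$ is positive definite. Since $|p-y|\ge R/2$ on $\overline D$, we can fix $k$ so large that $\sum a_{ij}\partial_{ij}v>0$ on $\overline D$. Then $\Div z\ge0$ over $D$ for small $t>0$. Next, fix $\varepsilon>0$ so small that the compact set $\{p\in\partial D:v(p)\ge0\}$ lies in $V$. Points of $C$ satisfy $0<\gamma(p)-s<tv(p)$. Hence, for small $t$, the part of $C$ near $\partial D\times\R$ is contained in $E$. In other words, $A=C\setminus E$ stays away from $\partial D\times\R$.

Over $D$, consider the nonnegative measure $|D\chi_{E\cup C}|_\phi-z\cdot D\chi_{E\cup C}$. It vanishes in $C$. It vanishes on the graph of $\ell-tv$, where $D\chi_{E\cup C}$ has direction $(-\nabla\ell+t\nabla v,1)$. Elsewhere it equals the corresponding measure for $E$. Together with (P2), this gives
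\[
P_\phi(E\cup C)-P_\phi(E)\le\int_\Omega z\cdot D\chi_A=\int_{TA}z\cdot\nu\,d\sigma-\int_A\Div z\,dx\le\int_{TA}\phi(\nu)\,d\sigma .
\]
As $TA\subset O$, we obtain $J_\phi^{\chi_O}(E\cup C)\le J_\phi^{\chi_O}(E)$, and so $C\subset E$ by maximality. Since $v(p_0)>0$, it follows that $p_0\in V$, a contradiction.
\end{proof}

In the next two propositions, $B,S\subset\dO$ are disjoint Borel sets and $\lambda\in\Lambda$ satisfies, for some $\delta>0$,
\begin{equation}\label{eq:lambda}
\lambda=1\text{ on }B,\qquad\delta\le\lambda\le1-\delta\text{ on }S,\qquad\lambda=0\text{ elsewhere}.
\end{equation}
We first replace $\lambda$ by a set in such a way that the smallest minimiser loses almost none of its trace on $S$.

\begin{proposition}\label{prop:mixing}
Assume \eqref{eq:lambda}, and let $U\subset S\cap TE^-_\phi(\lambda)$ be a Borel set and $\varepsilon>0$. Then every neighbourhood of $\lambda$ in $\Lambda$ contains a function $\chi_{B\cup G}$ with $G\subset S$ and
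\[
\sigma\big(U\setminus TE^-_\phi(\chi_{B\cup G})\big)\le\varepsilon .
\]
\end{proposition}

\begin{proof}
Write $E^-=E^-_\phi$, and call $\mu\in\Lambda$ \emph{good} if $\sigma(U\setminus TE^-(\mu))<\varepsilon$. Set
\[
m_r(E)=\int_U\frac{|(\Omega\setminus E)\cap B(x,r)|}{|\Omega\cap B(x,r)|}\,d\sigma(x).
\]
For fixed $r$ this is continuous in $L^1$ and nonincreasing in $E$. By (P1), $m_r(E)\to\sigma(U\setminus TE)$ as $r\to0$.

If $\mu_k\to\mu$, then by Lemma \ref{lem:stability} every subsequence of $E^-(\mu_k)$ has a further subsequence converging to a minimiser $E\supset E^-(\mu)$. This has two consequences.
\begin{enumerate}
\item For each $r$, the set $\{\mu:m_r(E^-(\mu))<\varepsilon\}$ is open in $\Lambda$.
\item If $\mu$ is good, $\mu_k\to\mu$, and $\mu_k\ge c>0$ on $U$, then $\mu_k$ is good for large $k$. Indeed, \eqref{eq:traces} gives $\sigma(U\cap TE\setminus TE^-(\mu_k))\to0$.
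\end{enumerate}

Let $\theta_j=2^{-j}\lambda$. We construct sets $\emptyset=G_0\subset G_1\subset\dots\subset S$ such that the functions
\[
\lambda_j=\chi_{B\cup G_j}+\theta_j\,\chi_{S\setminus G_j}
\]
are good. At the same time we construct radii $r_j<2^{-j}$ and a decreasing sequence of closed neighbourhoods $\mathcal N_j$ of $\lambda_j$, inside the prescribed neighbourhood, such that $m_{r_j}(E^-(\cdot))<\varepsilon$ on $\mathcal N_j$.

The function $\lambda_0=\lambda$ is good. Once $\lambda_j$ is good and lies in the interior of the previous neighbourhood, we pick $r_j$ with $m_{r_j}(E^-(\lambda_j))<\varepsilon$ and obtain $\mathcal N_j$ from (1). Now take sets $A_k\subset S\setminus G_j$ with
\[
\chi_{A_k}\to\frac{\theta_j-\theta_{j+1}}{1-\theta_{j+1}}\,\chi_{S\setminus G_j}\quad\text{in }\Lambda .
\]
The candidates for $\lambda_{j+1}$ given by $G_{j+1}=G_j\cup A_k$ converge to $\lambda_j$, and they are at least $2^{-j-1}\delta$ on $S$. By (2), for large $k$ the candidate is good and lies in the interior of $\mathcal N_j$. This completes the induction.

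Let $G=\bigcup_jG_j$. Then $\lambda_j\to\chi_{B\cup G}$ pointwise, so $\chi_{B\cup G}$ lies in every $\mathcal N_j$. Thus $m_{r_j}(E^-(\chi_{B\cup G}))<\varepsilon$ for all $j$, and we let $j\to\infty$.
\end{proof}

\begin{remark}
For $\lambda\equiv3/4$ the only minimiser is $\Omega$. Proposition \ref{prop:mixing} with $U=S=\dO$ then gives a set $G$ with $\sigma(G)<\frac78\sigma(\dO)\le\sigma(TE^-_\phi(\chi_G))$. By Lemma \ref{lem:relax}, $\chi_G\notin\cT_\phi$. So the nonexistence results of \cite{DosS,ST} hold for every bounded Lipschitz domain in $\R^N$ and every norm.
\end{remark}

We can now pass from densities to Dirichlet data.

\begin{proposition}\label{prop:transfer}
Assume \eqref{eq:lambda}, where $S$ is $\phi_1$-accessible and $\chi_B\in\cT_1$. If
\[
U=S\cap TE_2^-(\lambda)\setminus TE_1^+(\lambda)
\]
has positive measure, then $\chi_F\in\cT_1\setminus\cT_2$ for some Borel set $F$.
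\end{proposition}

\begin{proof}
Let $2\varepsilon=\int_U(1-\lambda)\,d\sigma>0$. Proposition \ref{prop:mixing} for $\phi_2$ gives sets $G_k\subset S$ with $\chi_{B\cup G_k}\to\lambda$ and
\begin{equation}\label{eq:covered}
\sigma\big(U\setminus TE_2^-(\chi_{B\cup G_k})\big)\le\varepsilon .
\end{equation}
Choose $G_k'\supset G_k$ as in the definition of accessibility, with $\eta=1/k$. Put
\[
\lambda_k=\chi_{B\cup G_k'},\qquad E_k=E_1^+(\lambda_k),\qquad F_k=TE_k .
\]
Then $\lambda_k\to\lambda$. By Lemmas \ref{lem:relax} and \ref{lem:comparison}, we have $\chi_{F_k}\in\cT_1$ and $F_k\supset B\cup G_k$.

Along a subsequence, $E_k$ converges to a minimiser of $J_1^\lambda$, whose trace is disjoint from $U$. So \eqref{eq:traces} gives $\int_{U\cap F_k}(1-\lambda_k)\,d\sigma\to0$, and
\[
\sigma(U\setminus F_k)\ge\int_{U\setminus F_k}(1-\lambda_k)\,d\sigma\to2\varepsilon .
\]
Fix $k$ with $\sigma(U\setminus F_k)>\varepsilon$. If $\chi_{F_k}$ were in $\cT_2$, then $J_2^{\chi_{F_k}}$ would have a minimiser with trace $F_k$. By Lemma \ref{lem:comparison}, this minimiser would contain $E_2^-(\chi_{B\cup G_k})$, contradicting \eqref{eq:covered}.
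\end{proof}

Example \ref{ex:global} uses the whole boundary. To work with a small accessible set we need a local test, and we obtain one by comparing contact angles. For $\rho>0$, consider the linear subspace
\[
V_\rho=\{v\in\R^N:\ \phi_1-\rho\phi_2\text{ is invariant under translation by }tv\text{ for all }t\in\R\}.
\]

\begin{proposition}\label{prop:young}
Suppose that $\Sigma$ is $\phi_1$-accessible and that every characteristic function in $\cT_1$ belongs to $\cT_2$. Then for $\sigma$-a.e.\ $x\in\Sigma$ we have $\nu(x)\in V_\rho$ with $\rho=\phi_1(\nu(x))/\phi_2(\nu(x))$.
\end{proposition}

\begin{proof}
Almost every $x_0\in\Sigma$ is a Lebesgue point of $\nu$ and $\chi_\Sigma$ at which the blow-ups of $\sigma$ converge to $\cH^{N-1}$ restricted to $\nu_0^\perp$, where $\nu_0=\nu(x_0)$. Suppose that the conclusion fails at such a point. The function $\phi_1/\phi_1(\nu_0)-\phi_2/\phi_2(\nu_0)$ is Lipschitz and even. Its derivative in the direction $\nu_0$ is therefore odd, and by assumption it is not a.e.\ zero. So there are a unit vector $\xi\ne\pm\nu_0$, at which both gradients $z_i=\nabla\phi_i(\xi)$ exist, and a number $\theta$ such that
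\[
\frac{z_2\cdot\nu_0}{\phi_2(\nu_0)}<2\theta-1<\frac{z_1\cdot\nu_0}{\phi_1(\nu_0)} .
\]
Both fractions lie in $[-1,1]$, so $\theta\in(0,1)$. For a small $\kappa>0$, the set
\[
S_0=\{x\in\Sigma:\ z_1\cdot\nu+(1-2\theta)\phi_1(\nu)>0,\ \ z_2\cdot\nu+(1-2\theta)\phi_2(\nu)<-\kappa\}
\]
satisfies $\sigma(B(x_0,r)\setminus S_0)=o(r^{N-1})$. Put
\begin{gather*}
H=\{x\in\Omega:(x-x_0)\cdot\xi>0\},\qquad B=TH,\qquad S=S_0\setminus B,\\
\lambda=\chi_B+\theta\chi_S,\qquad g_i=z_i\cdot\nu+(1-2\lambda)\phi_i(\nu).
\end{gather*}
The set $H$ is calibrated by $z_i$ for $\phi_i$. In particular, $\chi_B\in\cT_1$.

We have $g_1\le0$ on $B$, $g_1\ge0$ off $B$, and $g_1>0$ on $S$. By \eqref{eq:calibration}, $H$ minimises $J_1^\lambda$, and the trace of every minimiser of $J_1^\lambda$ is disjoint from $S$.

We claim that $H$ does not minimise $J_2^\lambda$. Take $\zeta\in C_c^\infty(B(0,1);[0,1])$ with $\zeta=1$ on $B(0,1/2)$. For small $t,r>0$ let
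\[
H_r=\{x\in\Omega:\ (x-x_0)\cdot\xi+rt\,\zeta((x-x_0)/r)>0\}\supset H .
\]
Outside $B(x_0,r)$ this set agrees with $H$. Inside, its boundary in $\Omega$ is part of a graph of area at most $Cr^{N-1}$, with inner normal in the direction $\xi+t\nabla\zeta$. Since $\phi_2$ is differentiable at $\xi$, we get $\exc_{z_2}(H_r)\le\omega(t)r^{N-1}$, where $\omega(t)=o(t)$ does not depend on $r$.

The set $TH_r\setminus B$ lies in $B(x_0,r)$ and contains
\[
\{x\in\dO\cap B(x_0,r/2):\ -rt<(x-x_0)\cdot\xi<0\}.
\]
Since $\xi\ne\pm\nu_0$, convergence of the blow-ups shows that the last set has measure at least $ct\,r^{N-1}$ when $r$ is small depending on $t$. Here $c>0$ is independent of $t$. As $g_2$ is bounded and $g_2<-\kappa$ on $S$, formula \eqref{eq:calibration} yields
\[
\limsup_{r\to0}r^{1-N}\big(J_2^\lambda(H_r)-J_2^\lambda(H)\big)\le\omega(t)-c\kappa t .
\]
This is negative for small $t$, which proves the claim.

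Every set $E$ whose trace is disjoint from $S$ satisfies
\[
J_2^\lambda(E)=J_2^{\chi_B}(E)\ge J_2^{\chi_B}(H)=J_2^\lambda(H),
\]
so it is not a minimiser of $J_2^\lambda$. Hence $\sigma(S\cap TE_2^-(\lambda))>0$, and Proposition \ref{prop:transfer} gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:algebra}
Only finitely many of the spaces $V_\rho$ are nontrivial. If $V_\rho=\R^N$, or if $V_\rho$ contains a nonzero vector at which both norms are differentiable, then $\phi_1=\rho\phi_2$.
\end{lemma}

\begin{proof}
Suppose that $\sum_jv_j=0$ is a finite sum with $v_j\in V_{\rho_j}$ and distinct $\rho_j$. Then $\nabla\phi_2\cdot\sum_j\rho_jv_j=\nabla\phi_1\cdot\sum_jv_j=0$ a.e. A norm is not invariant in any direction, so $\sum_j\rho_jv_j=0$. Iterating, we get $\sum_j\rho_j^mv_j=0$ for all $m$, and hence all $v_j$ vanish. So the spaces are independent, and at most $N$ of them are nontrivial.

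Let $\psi=\phi_1-\rho\phi_2$. If $V_\rho=\R^N$, then $\psi\equiv\psi(0)=0$. If $\psi$ is differentiable at $v\in V_\rho\setminus\{0\}$, then $\psi(v)=0$ and
\[
\psi(y)=\psi(y+tv)=t\,\psi(v+y/t)\to\nabla\psi(v)\cdot y\quad\text{as }t\to\infty .
\]
Thus $\psi$ is both linear and even, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that every characteristic function in $\cT_1$ belongs to $\cT_2$.

In cases (b) and (c), the whole of $\dO$ is $\phi_1$-accessible. By Example \ref{ex:global} and Proposition \ref{prop:transfer}, with $B=\emptyset$ and $S=\dO$, the ratio $\phi_1(\nu)/\phi_2(\nu)$ is a.e.\ equal to a constant $\rho$. By Proposition \ref{prop:young}, $\nu\in V_\rho$ a.e. No vector $v\neq0$ is orthogonal to almost all normals, because $\int_{\dO}(x\cdot v)(v\cdot\nu)\,d\sigma=|v|^2|\Omega|$. Hence $V_\rho=\R^N$ and the norms are proportional, a contradiction.

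In case (a), the given set is $\phi_1$-accessible by Lemma \ref{lem:caps} and Proposition \ref{prop:accessible}. By Proposition \ref{prop:young} and Lemma \ref{lem:algebra}, almost all normals on it lie in a finite union of proper subspaces. So there are $v\ne0$ and a Borel set $Y$ of positive measure, consisting of locally exposed points, on which $\nu\cdot v=0$. We may assume that $Y$ lies in a chart where $\Omega=\{(p,s):s<\gamma(p)\}$, and that $\gamma$ is differentiable on the projection $Y'$ of $Y$.

Write $v=(v',v_N)$. On $Y'$ we have $\nabla\gamma\cdot v'=v_N$, so $v'\ne0$. At a point of differentiability, the exposing direction is the normal. Therefore, on each line $\tau\mapsto p+\tau v'$, the points of $Y'$ are strict local maxima of $\gamma(p+\tau v')-\tau v_N$. A function of one variable has only countably many strict local maxima. By Fubini's theorem $Y'$ is null, a contradiction.

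It remains to check the two examples in (a). If $\Omega$ is strictly convex, every boundary point is exposed. If $\Omega$ is of class $C^{1,1}$, let $Y$ be the $G_\delta$ set of points $x\in\dO$ that are the unique maximum point of $y\mapsto y\cdot\nu(x)$ on $\overline\Omega$. The support function of $\overline\Omega$ is differentiable a.e., so $\nu(Y)$ has full measure in the unit sphere. Since $\nu$ is Lipschitz, $\sigma(Y)>0$.
\end{proof}

We end this subsection with an existence statement in the spirit of \cite{Gor21,Kli}, which will be used in the proof of Theorem \ref{thm:plane}(iii).

\begin{proposition}\label{prop:existence}
Suppose that $\sigma$-a.e.\ point is a $\phi$-cap point. If $O,O'\subset\dO$ are disjoint and relatively open, and $\sigma(\dO\setminus(O\cup O'))=0$, then $\chi_O\in\cT_\phi$.
\end{proposition}

\begin{proof}
We may assume that both sets are nonempty. At each cap point $x\in O$ take a cap inside $B(x,\frac12\dist(x,\dO\setminus O))$, and select countably many such caps $C_i$ whose traces cover $O$. Choose caps $C_j'$ for $O'$ in the same way. Then $C_i\cap C_j'=\emptyset$. By Lemma \ref{lem:comparison}, a minimiser of $J^{\chi_O}_\phi$ remains a minimiser after adding $C_i$ or intersecting with $\Omega\setminus C_j'$. Passing to the limit, we see that $(E^-_\phi(\chi_O)\cup\bigcup_iC_i)\setminus\bigcup_jC_j'$ is a minimiser. Its trace is $O$, so Lemma \ref{lem:relax} applies.
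\end{proof}

\begin{remark}
Let $\Omega$ be any bounded Lipschitz domain. By Fubini's theorem, almost every rotation $\phi$ of a polyhedral norm is linear near $\nu(x)$ for $\sigma$-a.e.\ $x$. Then Lemma \ref{lem:caps}, Proposition \ref{prop:existence} and Lemma \ref{lem:levels} give $C(\dO)\subset\cT_\phi$. So on every such domain, Theorem \ref{thm:main}(b) applies to a dense set of norms $\phi_1$.
\end{remark}

\subsection{Convex domains in the plane}\label{sec:plane}

From now on $\Omega\subset\R^2$ is convex. The set $X$ of extreme points is closed, and the components of $\dO\setminus X$ are open segments, which we call \emph{sides}. Every point of $X$ other than an endpoint of a side is exposed. Hence, if $\sigma(X)>0$, Theorem \ref{thm:main}(a) applies.

The $\phi$-length of a curve is its length in the norm $\|v\|=\phi(v^\perp)$. A side is \emph{$\phi$-soft} if $\phi$ is linear near its normal. If a side is not $\phi$-soft, its direction is that of an extreme point of the unit ball of $\|\cdot\|$. In that case, the segment is the only $\phi$-shortest curve between two points of the side.

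We use the following theorem \cite[4.2.25]{Fed}: a one-dimensional integral current is a sum of simple Lipschitz curves, possibly closed, in such a way that both the masses and the masses of the boundaries add up. Applied to the part of the oriented boundary of $E$ lying in $\Omega$, it gives the following.

\begin{enumerate}
\item[(P5)] If $TE\ne\dO$ is a union of $k$ disjoint closed arcs, then their initial points are joined bijectively to their terminal points by $k$ Lipschitz curves. These curves meet $\dO$ in a set of zero length, and their total $\phi$-length is at most $P_\phi(E)$.
\end{enumerate}

As in \cite{Gor22,ST}, we compare the two pairs of opposite sides of a quadrilateral. Here a single quadrilateral suffices.

\begin{lemma}\label{lem:four}
Suppose that $\cT_1\subset\cT_2$. Let $a,b,c,d\in\dO$ be distinct and in cyclic order. Assume that $a,b$ lie on a side which is not $\phi_2$-soft, and that the open segments $bc$ and $da$ lie in $\Omega$. Set
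\[
h_i=\|b-a\|_i+\|d-c\|_i-\|c-b\|_i-\|a-d\|_i .
\]
If $h_1\ge0$, then $h_2\ge0$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the arcs $bc$ and $da$. The curves in (P5) realise one of the pairings $\{bc,da\}$ and $\{ab,cd\}$. Since $h_1\ge0$, the two regions cut off by the chords $bc$ and $da$ form a solution for $\phi_1$. So there is also a solution $\chi_E$ for $\phi_2$.

Write $\chi_F=1-\chi_{ab}-\chi_{cd}$, where $ab$ and $cd$ denote the two remaining arcs. For each of them, use its chord, or Lemma \ref{lem:extension} if the arc is a segment. This gives $P_2(E)=I_2(\chi_F)\le\|b-a\|_2+\|d-c\|_2$. If $h_2<0$, the curves for $E$ must therefore realise the pairing $\{ab,cd\}$, and both must be shortest. But then one of them is the segment $ab\subset\dO$, contrary to (P5).
\end{proof}

\begin{proposition}\label{prop:plane}
Suppose that $\sigma(X)=0$, that no side is $\phi_2$-soft, and that $\cT_1\subset\cT_2$. Then $\phi_1$ and $\phi_2$ are proportional.
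\end{proposition}

\begin{proof}
\emph{Step 1.} Let $v$ be an endpoint of a side. Orient $\dO$ so that this side comes just before $v$, and let $e,e'$ be the one-sided unit tangents before and after $v$. Let $K_v$ be the open cone of directions pointing from $v$ into $\Omega$. Take $w\in K_v$ at which both norms $\|\cdot\|_i$ are differentiable, with gradients $p_i$, and set
\[
A_i=\|e\|_i-p_i\cdot e\ge0,\qquad B_i=\|e'\|_i+p_i\cdot e'\ge0 .
\]
We claim that
\begin{equation}\label{eq:onesided}
A_1B_2\le A_2B_1 .
\end{equation}
Let $d$ be the other end of the chord from $v$ in the direction $w$. Given $\alpha,\beta>0$ and a small $s>0$, take the boundary points
\[
a=v-s\alpha e,\qquad b=v-s^2e,\qquad c=v+s\beta e'+o(s).
\]
The open segment $bc$ lies in $\Omega$ because $v$ is extreme, so Lemma \ref{lem:four} applies. Expanding in $s$, we find $h_i=s(\alpha A_i-\beta B_i)+o(s)$. Thus $\alpha A_1>\beta B_1$ implies $\alpha A_2\ge\beta B_2$. If \eqref{eq:onesided} failed, any $\alpha/\beta$ strictly between $B_1/A_1$ and $B_2/A_2\in(0,\infty]$ would violate this implication.

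\emph{Step 2.} Let $v$ be an isolated point of $X$. We show that $\|\cdot\|_2/\|\cdot\|_1$ is constant on $\overline{K_v}$. Both orientations are now allowed in Step 1. Reversing the orientation replaces $(e,e')$ by $(-e',-e)$, which interchanges $A_i$ and $B_i$. Hence $A_1B_2=A_2B_1$ for a.e.\ $w\in K_v$. For $x,y\ge0$ put
\[
m_i(x,y)=\|-xe+ye'\|_i+x\|e\|_i+y\|e'\|_i .
\]
Then $\nabla m_i=(A_i,B_i)$, so $\nabla m_1$ and $\nabla m_2$ are parallel a.e. By Euler's identity for $1$-homogeneous functions, $\nabla m_1/m_1=\nabla m_2/m_2$ a.e. Therefore $m_2=\kappa m_1$ for a constant $\kappa$. On the axes this gives $\|e\|_2=\kappa\|e\|_1$ and $\|e'\|_2=\kappa\|e'\|_1$. It follows that $\|\cdot\|_2=\kappa\|\cdot\|_1$ on $\overline{K_v}$.

Suppose that $X$ has at least three isolated points. Three of them span a triangle in $\overline\Omega$, and the three angles of a triangle, together with their opposites, cover all directions. So the continuous ratio of the norms takes at most three values, and it is constant.

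\emph{Step 3.} Otherwise $X$ is uncountable, since it has at least three points and isolated points are dense in a countable compact set. Only countably many points of $X$ are corners or endpoints of sides. The remaining ones have pairwise distinct oriented tangents, and a planar norm is differentiable in all but countably many directions. We can therefore choose one of the remaining points, $x$, with a unit tangent $e$ at which both norms $\|\cdot\|_i$ are differentiable.

Since $\sigma(X)=0$ and $x$ is not an endpoint of a side, there are sides shrinking to $x$. Apply Step 1 at both of their endpoints. The corresponding pairs of tangents converge to $(e,e)$ and to $(-e,-e)$. A fixed vector $w$ pointing from $x$ into $\Omega$ lies in $K_v$ for all $v$ near $x$. In the limit, the two inequalities \eqref{eq:onesided} become
\[
\pm\|e\|_1\,p_2\cdot e\le\pm\|e\|_2\,p_1\cdot e .
\]
So $p_1\cdot e/\|e\|_1=p_2\cdot e/\|e\|_2$ for a.e.\ $w$ in a half-plane, and by oddness for a.e.\ $w\in\R^2$. This means that $\|\cdot\|_1/\|e\|_1-\|\cdot\|_2/\|e\|_2$ is invariant in the direction $e$. Lemma \ref{lem:algebra}, applied to the norms $\|\cdot\|_i$, finishes the proof.
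\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
If $\sigma(X)>0$, all three statements follow from Theorem \ref{thm:main}(a). Assume that $\sigma(X)=0$. A strictly convex norm has no soft sides, so (ii) follows from Proposition \ref{prop:plane}.

For (i), let $\cT_1=\cT_2$. By Proposition \ref{prop:plane}, we may assume that some side $L$ is $\phi_2$-soft. The caps from Lemma \ref{lem:caps} are then triangles with base on $L$. So $\chi_{ab}\in\cT_2=\cT_1$ for some segment $ab\subset L$. By Lemma \ref{lem:extension}, a $\phi_1$-solution has perimeter at most $\|b-a\|_1$. By (P5), there is a $\phi_1$-shortest curve from $a$ to $b$ other than the segment. Hence $L$ is also $\phi_1$-soft, and so it is $\phi_1$-accessible. By Proposition \ref{prop:young}, its normal lies in some $V_\rho$. Both norms are differentiable there, and Lemma \ref{lem:algebra} gives $\phi_1=\rho\phi_2$.

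For (iii), let $\phi_1=l_2$. The norm $l_\infty$ is locally linear away from four directions, and there are only countably many sides. So there is a rotation $\phi_2$ of $l_\infty$ for which all sides are soft. Then $\sigma$-a.e.\ point is a $\phi_2$-cap point. By Lemma \ref{lem:levels}, it suffices to show that $\chi_F\in\cT_1$ implies $\chi_F\in\cT_2$.

Let $\chi_E$ be a Euclidean solution for $\chi_F$. By the regularity of planar perimeter minimisers \cite{Giu}, $\partial E\cap\Omega$ is a union of disjoint chords. Let $x$ lie on a side $L$, and choose $r$ with $B(x,2r)\cap\dO\subset L$. A chord cannot have both ends on $L$, so every chord meeting $B(x,r)$ has length at least $r$. As $E$ has finite perimeter, there are only finitely many such chords. Thus, near $x$, the set $F$ agrees a.e.\ with a finite union of intervals. The sides cover almost all of $\dO$, so $F$ and its complement agree a.e.\ with disjoint open sets. Proposition \ref{prop:existence} now gives $\chi_F\in\cT_2$. The inclusion $\cT_1\subset\cT_2$ is strict by (i).
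\end{proof}

\begin{remark}\label{rem:holder}
Let $\alpha\in(0,1)$, and let $c:[0,1]\to[0,1]$ be the $\alpha$-H\"older Cantor function of a self-similar Cantor set of dimension $\alpha$. Consider the curve whose tangent angle at arclength $j+s$ is $\frac\pi2(j+c(s))$, for $j=0,1,2,3$ and $s\in[0,1]$. It is closed by symmetry, and it bounds a convex domain of class $C^{1,\alpha}$ with $\cH^1(X)=0$. By Theorem \ref{thm:plane}(iii), the conclusion of Theorem \ref{thm:main} fails on this domain for some pair of norms.
\end{remark}

\end{document}
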